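# Functorial orbifold resolutions of complex analytic pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every complex space has a modification with only quotient singularities that is an isomorphism over the *whole* locus of quotient singularities. This settles the case left open by Kollár and Ou. The construction needs no compactness, commutes with all smooth morphisms, and applies to pairs with standard coefficients, including coefficient one.

## 1. Introduction

Complex spaces are reduced, Hausdorff and second countable. A *modification* is a proper bimeromorphic morphism. A *pair* $(X,\Delta)$ consists of a normal complex space $X$ and a locally finite sum
$$\Delta=\sum_i\Big(1-\frac1{m_i}\Big)D_i,\qquad m_i\in\{2,3,\dots,\infty\},$$
where the $D_i$ are distinct prime divisors. No $\mathbb Q$-Cartier condition is imposed.

A *uniformization* at $x\in X$ consists of a connected manifold $V$, a finite group $\Gamma$ acting faithfully on $V$ and fixing a point $o$, and a map $\pi:(V,o)\to(X,x)$ identifying $V/\Gamma$ with a neighbourhood of $x$, such that:

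- the ramification index of $\pi$ is $m_i$ along the divisors over $D_i$ when $m_i<\infty$, and is $1$ along all other divisors;
- $\pi^{-1}\lfloor\Delta\rfloor$ has normal crossings.

If a uniformization exists, $x$ is an *orbifold point* and $\Gamma_x:=\Gamma$ is its *local group*. For $\Delta=0$, the orbifold points are the smooth points and the quotient singularities.

### Previous results

- Xu [LT, §3] showed that a quasi-projective variety has a modification with quotient singularities that is an isomorphism over all orbifold points. His construction is global and is not functorial.
- Ou [O, Theorem 1.2] treated compact analytic varieties with quotient singularities in codimension 2. His modification is an isomorphism outside a set of codimension at least 3.
- Kollár and Ou [KO, Theorem 1] proved the best previous analytic result. For compact $X$, their modification is projective and functorial for local biholomorphisms. It is an isomorphism over the smooth locus and over the *locally trivial* orbifold locus, where $X$ is locally $\mathbb C^r/G\times\mathbb C^{n-r}$ with $\mathbb C^r/G$ an isolated singularity. This excludes, for example, the origin of $\{xyz=w^2\}=\mathbb C^3/(\mathbb Z/2)^2$. They state that the analytic problem without local triviality remains open.
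- Claudon, Graf and Guenancia [CGG, §3] define such "orbi-resolutions" for pairs. They point to the non-functoriality of Xu's construction as the obstacle in the analytic setting, and they expect the non-orbifold locus always to be analytic.
- Stack-theoretic resolutions preserving normal crossings were constructed by weighted blow-ups in [BB] and [W]; see also [AT]. This corresponds to the case of smooth $X$ and reduced $\Delta$ below.

### New results

**Theorem 1.1.** *Let $(X,\Delta)$ be a pair and $U$ its set of orbifold points. Then $X\setminus U$ is analytic of codimension at least 2. One can assign to $(X,\Delta)$ a modification $f:Y\to X$, with $Y$ normal, such that the following hold.*

*(a) $f$ is an isomorphism over $U$, and $E:=f^{-1}(X\setminus U)$ is a divisor, which we take reduced.*

*(b) Every point of $(Y,f_*^{-1}\Delta+E)$ is an orbifold point. In particular the same holds for $(Y,f_*^{-1}\Delta)$, and $Y$ has only quotient singularities.*

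*(c) Over each relatively compact open subset of $X$, $f$ is the normalized blow-up of a coherent ideal cosupported in $X\setminus U$. So there it is projective, with an $f$-ample anti-effective exceptional divisor.*

*(d) If $h:X'\to X$ is a smooth morphism, then the orbifold locus of $(X',h^*\Delta)$ is $h^{-1}(U)$, and the modification assigned to this pair is $Y\times_XX'\to X'$.*

*(e) The local group of $(Y,f_*^{-1}\Delta+E)$ at any point has a normal subgroup with abelian quotient that is isomorphic to $\Gamma_x$ for some $x\in U$. Moreover, $Y$ is smooth over the complement of $\operatorname{Supp}\Delta\cup\overline{U\cap\operatorname{Sing}X}$.*

**Corollary 1.2.**

*(i) Every compact complex space has a projective modification with only quotient singularities that is an isomorphism over all its smooth points and quotient singularities.*

*(ii) Every automorphism of $(X,\Delta)$, and every holomorphic action of a complex Lie group on $(X,\Delta)$, lifts to $Y$.*

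*(iii) If $(X,\Delta)$ is a complex algebraic pair, then $f$ is a projective morphism of algebraic varieties.*

Part (i) solves the problem of [KO] and contains the main theorem of [O]. Parts (ii) and (iii), together with (d), strengthen Xu's theorem even for projective varieties.

The new groups in (e) cannot be avoided. For $\mathbb C^3$ with the Whitney umbrella as reduced boundary, all $\Gamma_x$ are trivial, but no modification that is an isomorphism over $U$ gives a smooth normal crossing pair [K, §8].

### Method

A local group acts faithfully on the tangent space of its uniformization. So we extend the orbifold tangent bundle, and recover the charts from it.

Symmetric differentials define a length function on tangent vectors, which over $U$ is comparable to an orbifold metric. After two canonical blow-ups, the convex hull of its unit ball defines a vector bundle on local finite covers. The smallest such covers are unique. They form an atlas, possibly singular, which we resolve functorially.

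Resolving local Galois covers and gluing the quotients is also the last step in [O] and [KO]. Faithfulness of the tangent representation underlies Xu's use of the frame bundle. Orbifold symmetric differentials are due to Campana [C]. The anticanonical twist that makes the ample divisor exceptional is adapted from [KW]. Section 4 was suggested by the reduced fibre theorem [BLR] and by branchvarieties [AK], but uses neither.

## 2. Preliminaries

We treat connected components separately, so $X$ has pure dimension $n\ge1$. We write $\mathbb D$ for a disc with coordinate $t$. For basic facts on complex spaces see [GR].

**2.1. Notation.** A *thin* set is a nowhere dense closed analytic subset. A morphism of normal spaces is *generically étale* if it is a local biholomorphism off a thin set. An isomorphism between two modifications of the same space is unique, so local isomorphisms between modifications always glue.

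A *meromorphic tensor* on a normal space $X$ is a meromorphic section of a tensor bundle on $X_{\rm reg}$. Locally, choose a finite map $(z_1,\dots,z_n)$ to a domain in $\mathbb C^n$. By Levi's extension theorem, the coefficients of the tensor with respect to the $dz_i$ and $\partial/\partial z_i$ are meromorphic functions on $X$. Meromorphic tensors therefore pull back under generically étale maps, and invariant ones descend to finite quotients. A locally bounded meromorphic function on a normal space is holomorphic.

Let $a,b$ be nonnegative functions on $X$ or on a tensor bundle, defined off a thin set. We write $a\lesssim b$ *near $x$* if $a\le Cb$ over $W\setminus A$, for some constant $C$, neighbourhood $W$ of $x$, and thin set $A\subset W$. The point $x$ may be singular and may lie in $A$. If no point is named, we mean near every point. We write $a\asymp b$ if $a\lesssim b\lesssim a$. These relations are preserved by generically étale pull-back, and can be checked after pull-back along a finite quotient map.

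**2.2. Covers.** Let $\mathcal M_x$ be the fraction field of $\mathcal O_{X,x}$, and let $L/\mathcal M_x$ be a finite Galois extension with group $G$. The integral closure of $\mathcal O_{X,x}$ in $L$ is finite over $\mathcal O_{X,x}$, and it is local because $\mathcal O_{X,x}$ is Henselian. So it defines a normal germ $(S,s)$ with a $G$-action and $(S,s)/G=(X,x)$.

**2.3. Linearization.** Suppose a finite group acts on a manifold germ and preserves a normal crossing divisor. Then in suitable coordinates the action is unitary and the divisor is a union of coordinate hyperplanes.

This is Cartan's averaging argument. Pick one branch in each orbit, average its equation to make it semi-invariant under the stabilizer of that branch, and translate it by the group. The group acts monomially on the resulting equations. Complete them to a coordinate system using an invariant subspace of the maximal ideal, and normalize.

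**2.4. Functorial resolution.** Let $S$ be normal and let $A\supset\operatorname{Sing}S$ be thin. Resolve $S$ by [BM, Theorem 1.1]. Then apply [BM, Theorem 1.3] to the ideal of the reduced preimage of $A$, with mark $1$ and empty boundary. These theorems hold for analytic spaces [BM, §1]; see also [T]. The result is a modification $\widetilde S\to S$ with $\widetilde S$ smooth. Over relatively compact open sets it has the following properties.

- It is a finite sequence of blow-ups with centres over $A$.
- The preimage of $A$ is a normal crossing divisor. It is a union of smooth divisors, one for each blow-up of the second stage.
- The sequence commutes with pull-back of $(S,A)$ by smooth morphisms, up to omitting empty blow-ups.

Hence a finite group acting on $(S,A)$ acts on $\widetilde S$, and the stabilizer of a point preserves each branch of the preimage of $A$ through that point.

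**2.5. Stratifications** [GM, Part I, Chapter 1]. A locally finite family of analytic subsets of $X$ admits a compatible locally finite Whitney stratification with connected strata. If $x$ and $x'$ lie in the same stratum, there is a stratum-preserving homeomorphism of germs $(X,x)\cong(X,x')$.

**2.6. Ampleness** (see [N, §1]). For a proper morphism, relative ampleness can be checked on fibres, and after a finite surjective pull-back. Suppose $H$ is ample for $X'\to X$ and $H'$ is ample for $b:X''\to X'$. Then $H'+a\,b^*H$ is ample over a given relatively compact open subset of $X$ for $a\gg0$.

## 3. Estimates for homogeneous polynomials

We use the maximum norm on $\mathbb C^M$. A *system* of degree $d\ge 1$ is a tuple $\omega=(\omega_1,\dots,\omega_M)$ of forms of degree $d$ on $\mathbb C^n$ whose only common zero is $0$. It is *square* if $M=n$. Put $q_\omega(v)=|\omega(v)|^{1/d}$.

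For an $n$-tuple $g$ of forms of degree $d$, the resultant $\operatorname{Res}(g)$ is a homogeneous polynomial of degree $nd^{n-1}$ in the coefficients. It is nonzero exactly when $g$ is a system. It satisfies [J]
$$\operatorname{Res}(g\circ A)=(\det A)^{d^n}\operatorname{Res}(g),\qquad \operatorname{Res}(g_1^k,\dots,g_n^k)=\operatorname{Res}(g)^{k^n},\qquad \operatorname{Res}(g,t^d)=\operatorname{Res}(g)^d,$$
where $A$ is linear and $t$ is a new variable. Thus
$$r(g):=|\operatorname{Res}(g)|^{1/d^n}$$
is unchanged by taking powers and by adjoining $t^d$.

For each $(n,d,M)$, fix a finite set $P$ of $n\times M$ matrices on which no nonzero polynomial of degree $\le nd^{n-1}$ vanishes identically. Put
$$\rho(\omega)=\max_{p\in P}r(p\omega).$$
This is positive, because $p\omega$ is a system for a general matrix $p$. Also fix a finite subset $\Lambda$ of the unit polydisc of $\mathbb C^n$ on which no nonzero polynomial of degree $\le d^n$ vanishes identically.

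Recall that the roots $\lambda_j$ of $\lambda^N+a_1\lambda^{N-1}+\dots+a_N$ satisfy
$$\max_j|\lambda_j|\le2\max_k|a_k|^{1/k}\le2N\max_j|\lambda_j|.\tag{3.1}$$

**Lemma 3.1.** *The following hold with constants $C$ that depend only on $n$ and on the degrees and numbers of the forms, and not on their coefficients.*

*(a) $|\operatorname{Res}(p\omega)|\cdot|\omega(v)|\le C\rho(\omega)^{d^n}|p\omega(v)|$ for all $p\in P$ and $v\in\mathbb C^n$.*

*(b) If $q_{\omega'}\le Kq_\omega$, then $\rho(\omega')\le CK^n\rho(\omega)$.*

*(c) $C^{-1}\rho(\omega)\le\rho(\omega,t^d)\le C\rho(\omega)$.*

*(d) For a square system $g$ and a linear form $\ell$,*
$$\max_{g(v)\in\Lambda}|\ell(v)|\le\sup_{q_g(v)\le1}|\ell(v)|\le C\max_{g(v)\in\Lambda}|\ell(v)|.$$

*Proof.* (a) Let $R(p)=\operatorname{Res}(p\omega)$. All norms on the space of polynomials of degree $\le nd^{n-1}$ are equivalent. So on a fixed bounded set, $R$ is Lipschitz with constant $C\max_P|R|=C\rho(\omega)^{d^n}$.

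Let $v\neq0$ and choose $j$ with $|\omega_j(v)|=|\omega(v)|$. Subtract $p\omega(v)/\omega_j(v)$ from the $j$-th column of $p$, and call the result $p'$. Then $p'\omega(v)=0$, so $R(p')=0$. Also $|p-p'|=|p\omega(v)|/|\omega(v)|$, which is bounded in terms of $P$. The Lipschitz bound gives (a).

(b) First let $g,g'$ be square systems. We claim that
$$q_{g'}\le Kq_g\quad\Longrightarrow\quad r(g')\le K^nr(g).\tag{3.2}$$
After taking powers, both have the same degree $d$. The polynomial $\operatorname{Res}(\lambda g-g')$ in $\lambda$ has degree $nd^{n-1}$, leading coefficient $\operatorname{Res}(g)$ and constant term $\pm\operatorname{Res}(g')$. At a root, $\lambda g(v)=g'(v)$ for some $v\ne0$, so $|\lambda|\le K^d$. Multiplying the roots gives (3.2).

By (a), every system $\omega$ has a square system $g=p\omega$ with $r(g)=\rho(\omega)$ and $C^{-1}q_\omega\le q_g\le Cq_\omega$. Call it a *reduction* of $\omega$. Applying (3.2) to reductions of $\omega$ and $\omega'$ gives (b).

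(c) Let $g$ be a reduction of $\omega$. Apply (3.2) in both directions to $(g,t^d)$ and a reduction of $(\omega,t^d)$.

(d) The first inequality is clear. The $g_i$ form a regular sequence, so $\mathbb C[v_1,\dots,v_n]$ is a graded free module of rank $N=d^n$ over $\mathbb C[g_1,\dots,g_n]$. Let $\lambda^N+\sum a_k(g)\lambda^{N-k}$ be the characteristic polynomial of multiplication by $\ell$. Each $a_k$ has degree at most $k/d\le d^n$. At $g=c$, the roots are exactly the values $\ell(v)$ with $g(v)=c$.

By the choice of $\Lambda$, we have $\sup_{|c|\le1}|a_k(c)|\le C\max_{c\in\Lambda}|a_k(c)|$. Now apply (3.1) on both sides. ∎

## 4. From a length function to an atlas

Let $X$ be normal. Let $\mathbb T$ be one of the bundles $TX$, $\bigwedge^nTX$, $\bigwedge^nT^*X$, or the trivial line bundle, on $X_{\rm reg}$.

A *gauge* on $\mathbb T$ is given by an open cover of $X$ and, on each member, a function
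$$v\longmapsto\max_i|\omega_i(v)|^{1/d}.$$
Here the $\omega_i$ are finitely many meromorphic sections of $\operatorname{Sym}^d\mathbb T^*$ that form a system on each fibre off a thin set. These local *presentations* must be $\asymp$ on overlaps, and gauges are considered up to $\asymp$. The degree $d$ may vary from one member to another. By taking powers, we may also use sections of different degrees within one presentation.

Gauges pull back under generically étale maps, and we keep the same symbol for the pull-back. A gauge on the trivial bundle is a *weight*, and we regard it as a function $\max|h_i|^{1/e}$. The product of gauges on two dual line bundles is a weight.

A weight $\phi$ is *principal* if locally $\phi\asymp|h|^{1/e}$ for a single meromorphic function $h$. Then $\operatorname{div}\phi:=\frac1e\operatorname{div}h$ is well defined. We will use the following fact.

> $(*)$ If a principal weight is presented near $x$ as $\max|h_i|^{1/e}$, then for some $j$ all the $h_i/h_j$ are holomorphic at $x$.

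Indeed, suppose the weight is $\asymp|h|^{1/e'}$. The functions $h_i^{e'}/h^e$ are bounded, hence holomorphic, and one of them, say the $j$-th, is nonzero at $x$. Then all $h_i/h_j$ are bounded near $x$.

**Lemma 4.1.** *For a weight $\phi$ there is a normal modification $\operatorname{Bl}(\phi)\to X$ that is universal among normal modifications making $\phi$ principal. The $\mathbb Q$-divisor $-\operatorname{div}\phi$ on it is ample locally over $X$. The construction is an isomorphism where $\phi$ is principal, and it commutes with open embeddings and with taking the product with $\mathbb D$.*

*Proof.* Where $\phi=\max|h_i|^{1/e}$, take the normalized graph of the meromorphic map $[h_1:\dots:h_k]$. On it $\phi$ is principal and $\mathcal O(-e\operatorname{div}\phi)\cong\mathcal O(1)$. By $(*)$, this map is holomorphic on every normal modification on which $\phi$ is principal. This gives the universal property over every open subset, so the local constructions glue. The remaining claims follow from the local description. ∎

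Now let $q$ be a gauge on $TX$. Define, up to $\asymp$, the following functions on $T^*X$ and $\bigwedge^nT^*X$:
$$q^*(\ell)=\sup_{q(v)\le1}|\ell(v)|,\qquad \nu(\eta)=\sup_{q(v_1),\dots,q(v_n)\le1}|\eta(v_1,\dots,v_n)|.$$
For a presentation $\omega$ of $q$, written in the basis $dz_i$, put
$$R_p=\operatorname{Res}(p\omega)\,(dz_1\wedge\dots\wedge dz_n)^{\otimes d^n},\qquad \rho=\max_{p\in P}|R_p|^{1/d^n}.$$
The meromorphic tensors $R_p$ do not depend on the basis. By Lemma 3.1(b), $\rho$ is a gauge on $\bigwedge^nTX$ that depends only on $q$. All of $q^*$, $\nu$ and $\rho$ commute with generically étale pull-back.

We say that $q$ is *split* if near every point there are meromorphic vector fields $e_1,\dots,e_n$ with
$$q^*(\ell)\asymp\max_i|\ell(e_i)|.\tag{4.1}$$
They are then a basis off a thin set. Suppose $(e_i)$ and $(e_i')$ both satisfy (4.1). Taking $\ell$ in the dual bases shows that the transition matrix and its inverse are bounded, hence holomorphic. So the $e_i$ generate a well-defined locally free sheaf $\mathcal E_X$. Every local frame of $\mathcal E_X$ satisfies (4.1), and $\mathcal E_X$ commutes with generically étale pull-back.

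A *chart* for $q$ is a connected normal space $S$ with a faithful action of a finite group $G$ and an open embedding $S/G\subset X$, such that:

- $q$ is split on $S$;
- each stabilizer $G_s$ acts faithfully on the fibre $\mathcal E_S(s)$.

On a manifold, we call a gauge *regular* if it is $\asymp$ a Hermitian norm.

**Proposition 4.2.** *Let $q$ be a gauge on $TX$ and $\tau$ a gauge on $\bigwedge^nT^*X$. Put $X_1=\operatorname{Bl}(\rho\tau)$. Then $\rho\nu$ is a weight on $X_1$. Let $X_2=\operatorname{Bl}(\rho\nu)\to X_1$.*

*(a) $X_2$ is covered by charts for $q$.*

*(b) Two germs of charts over the same point of $X_2$ are isomorphic over $X_2$.*

*(c) Let $W=V/\Gamma$ be open in $X$, where the finite group $\Gamma$ acts faithfully on a connected manifold $V$. Suppose $q$ and $\tau$ are regular on $V$. Then $\rho\tau\asymp\rho\nu\asymp1$ on $W$, the map $X_2\to X$ is an isomorphism over $W$, and $(V,\Gamma)$ is a chart.*

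*(d) Over an open set where $q$ has a presentation of degree 1, the charts have trivial stabilizers.*

*(e) The construction commutes with open embeddings. On $X\times\mathbb D$, the product gauges*
$$q'(v+a\partial_t)=\max(q(v),|a|),\qquad\tau'(\eta\wedge dt)=\tau(\eta)$$
*yield $X_2\times\mathbb D$, with charts $(S\times\mathbb D,G)$.*

*Proof.* **Step 1: reduction to $n$ forms.** On $X_1$ the weight $\rho\tau$ is principal. Apply $(*)$ to the product of the presentations of $\rho$ and $\tau$. Near any point of $X_1$ we get $p_0\in P$ with $|R_p|\lesssim|R_{p_0}|$ for all $p\in P$. Put $g=p_0\omega$ and $R=R_{p_0}$. By Lemma 3.1(a),
$$q\asymp|g|^{1/d},\qquad\rho\asymp|R|^{1/d^n}.\tag{4.2}$$
The same then holds locally on any normal modification of $X_1$. If $d=1$, the frame dual to $g_1,\dots,g_n$ satisfies (4.1). So (d) will follow from (b).

**Step 2: finitely many vector fields control $q^*$.** Let $x$ be a point of $X_1$, or of a normal modification of $X_1$. Choose $g$ and $R$ as in (4.2) near $x$. Since $\operatorname{Res}(g)\ne0$ in $\mathcal M_x$, the equations $g(v)=c$ with $c\in\Lambda$ have finitely many solutions $v_1,\dots,v_m$ over an algebraic closure of $\mathcal M_x$. Their coordinates generate a finite Galois extension $L$, with group $G$. Let $(S,s)$ be the corresponding germ from 2.2. The $v_j$ are meromorphic vector fields on $S$, and $G$ permutes them.

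For $s'$ near $s$ and off a thin set, the $v_j(s')$ are exactly the vectors at $s'$ with $g(v)\in\Lambda$. Indeed, by the Nullstellensatz over $L$, the ideal $(g-c)$ contains a power of the product of the maximal ideals of its solutions. This is a finite list of identities with coefficients in $L$, and they specialize off a thin set.

The constants in Lemma 3.1(d) do not depend on $s'$. Hence near $s$,
$$q^*(\ell)\asymp\max_j|\ell(v_j)|.\tag{4.3}$$
For an ordered $n$-tuple $J=(j_1,\dots,j_n)$, put $v_J=v_{j_1}\wedge\dots\wedge v_{j_n}$. Applying (4.3) to each argument of $\eta$ in turn gives $\nu(\eta)\asymp\max_J|\eta(v_J)|$. Therefore
$$\rho\nu\asymp\max_J|h_J|^{1/d^n},\qquad h_J:=R\big(v_J^{\otimes d^n}\big)\in L.\tag{4.4}$$
The elementary symmetric functions $a_k$ of the $h_J$ are $G$-invariant, so they lie in $\mathcal M_x$. By (3.1), $\rho\nu\asymp\max_k|a_k|^{1/(kd^n)}$ near $x$. Thus $\rho\nu$ is a weight on $X_1$.

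**Step 3: splitting.** Apply Step 2 at a point $x\in X_2$. Now $\rho\nu$ is principal. By (4.4) and $(*)$, there is $J_0$ such that all the ratios $v_J/v_{J_0}$ are bounded near $s$. Write $v_{J_0}=e_1\wedge\dots\wedge e_n$, where the $e_i$ are the $v_j$ indexed by $J_0$. By Cramer's rule, each $v_j$ is a combination of the $e_i$ with bounded coefficients. So (4.3) implies (4.1), and $q$ is split near $s$.

**Step 4: existence of charts.** By averaging, choose a $G$-equivariant $\mathbb C$-linear section of $\mathcal E_{S,s}\to\mathcal E_S(s)$. It gives a frame of $\mathcal E_S$ near $s$ on which $G$ acts by constant matrices. Let $H$ be the kernel of this representation.

The frame is fixed by $H$, so it descends to meromorphic vector fields on $S/H$, and these still satisfy (4.1). The group $G/H$ acts faithfully on them by constant matrices. Hence, after shrinking, $(S/H,G/H)$ is a chart. This proves (a).

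**Step 5: uniqueness of charts.** Two germs of charts $(S_i,s_i)$, $i=1,2$, over $x$ correspond to Galois extensions $L_i/\mathcal M_x$, whose groups are the stabilizers of the $s_i$. Let $L=L_1L_2$ in a fixed algebraic closure, and let $(S,s)$ be its germ.

The sheaf $\mathcal E_S$ is the equivariant pull-back of $\mathcal E_{S_i}$. By the faithfulness condition, the kernel of the action of $\operatorname{Gal}(L/\mathcal M_x)$ on $\mathcal E_S(s)$ is $\operatorname{Gal}(L/L_i)$. This holds for both $i$, so $L_1=L_2$. This proves (b).

**Step 6: the remaining claims.** In (c), locally on $V$ we have $q\asymp\max|dz_i|$ for coordinates $z_i$. So $\rho$ and $\nu$ are regular, and $\rho\tau\asymp\rho\nu\asymp1$. Also $\mathcal E_V=TV$, and stabilizers act faithfully on tangent spaces by 2.3.

For (e), compatibility with open embeddings is clear. Lemma 3.1(c) gives $\rho'(\xi\wedge\partial_t)\asymp\rho(\xi)$. Expanding a determinant gives $\nu(\eta)\le\nu'(\eta\wedge dt)\le(n+1)\nu(\eta)$. So both weights on the product are pull-backs, and Lemma 4.1 applies. Finally, $q'^*(\ell+a\,dt)=q^*(\ell)+|a|$. Hence adjoining the invariant field $\partial_t$ to a frame of $\mathcal E_S$ gives a frame of $\mathcal E_{S\times\mathbb D}$. ∎

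## 5. The orbifold locus

**In Sections 5–7 we assume $\lfloor\Delta\rfloor=0$.**

Let $X^*$ be the locus where both $X$ and $\operatorname{Supp}\Delta$ are smooth, and put $X^\circ=X^*\setminus\operatorname{Supp}\Delta$. The set $X\setminus X^*$ is analytic of codimension at least 2. The orbifold locus $U$ is open and contains $X^*$. By purity of the branch locus, every uniformization is locally over $X^*$ the *standard cover* $z_1=w^m$, with $m=1$ over $X^\circ$.

**Lemma 5.1.** *The group $\Gamma_x$ is well defined up to isomorphism. The function $x\mapsto|\Gamma_x|$ on $U$ is bounded near every point of $X$.*

*Proof.* For a connected open set $W$, let $\Pi(W)$ be the quotient of $\pi_1(W\cap X^\circ)$ by the normal subgroup generated by the elements $\gamma^{m_i}$. Here $\gamma$ runs over the meridians at points of $D_i\cap X^*\cap W$.

Suppose $W=V/\Gamma$ is a uniformization with $V$ a ball, and let $V^\circ$ be the preimage of $X^\circ$. There is an exact sequence
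$$1\to\pi_1(V^\circ)\to\pi_1(W\cap X^\circ)\to\Gamma\to1.$$
The group $\pi_1(V^\circ)$ is normally generated by meridians, and these map to the conjugates of the $\gamma^{m_i}$. So $\Pi(W)\cong\Gamma$, compatibly with shrinking the ball. Interleaving two such neighbourhood bases shows that $\Gamma_x$ is well defined.

Take a stratification as in 2.5, compatible with $X\setminus X^*$ and the $D_i$. A meridian is a generator of the local fundamental group of $X^\circ$ at a point of $D_i\cap X^*$. So a stratum-preserving homeomorphism preserves the groups $\Pi(W)$. By interleaving again, orbifold points in the same stratum have isomorphic local groups. The stratification is locally finite, so the bound follows. ∎

For a general pair, $\Gamma_x$ is also the local group of $(X,\Delta-\lfloor\Delta\rfloor)$, so it is well defined in that case too.

Let $\mathcal A^+_d$ be the sheaf of meromorphic sections of $\operatorname{Sym}^dT^*X$ that are holomorphic on the standard covers over $X^*$. Define $\mathcal A_d^-$ in the same way from $(\bigwedge^nTX)^{\otimes d}$. Below, $\mathcal A=\bigoplus_{d\ge0}\mathcal A_d$ denotes either of these two graded algebras.

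Each $\mathcal A_d$ is locally free on $X^*$ and is the direct image of its restriction to $X^*$. It is coherent and reflexive. To see this, take locally a resolution that is an isomorphism over $X^*$ and makes the strict transform of $\operatorname{Supp}\Delta$ smooth. Then $\mathcal A_d$ is the double dual of the direct image of the corresponding locally free sheaf.

By Hartogs' theorem, the sections of $\mathcal A_d$ over a uniformized set $V/\Gamma$ are the $\Gamma$-invariant holomorphic tensors on $V$.

**Lemma 5.2.** *(a) For $x\in U$, the $\mathcal O_{X,x}$-algebra $\mathcal A_x$ is generated in degrees $\le|\Gamma_x|$.*

*(b) Let $\mathcal B\subset\mathcal A$ be a locally finitely generated graded $\mathcal O_X$-subalgebra that equals $\mathcal A$ over $U$. For local homogeneous generators $\omega_i$ of positive degree, the functions $\max|\omega_i|^{1/\deg\omega_i}$ define a gauge that depends only on $\mathcal B$. It is a gauge on $TX$ for $\mathcal A^+$, and on $\bigwedge^nT^*X$ for $\mathcal A^-$. It is regular on every uniformization.*

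*Proof.* (a) In linear coordinates, $\mathcal A_x=\mathbb C\{z\}[\xi]^\Gamma$. Here $\xi=(dz_1,\dots,dz_n)$ or $\xi=\partial_1\wedge\dots\wedge\partial_n$, and $\Gamma=\Gamma_x$ acts linearly on $(z,\xi)$.

By Nakayama's lemma, polynomials generate $\mathbb C\{z\}$ as a module over $\mathcal O_{X,x}$. Averaging gives $\mathcal A_x=\mathcal O_{X,x}\cdot\mathbb C[z,\xi]^\Gamma$. By Noether's bound, $\mathbb C[z,\xi]^\Gamma$ is generated by elements of total degree $\le|\Gamma|$, which we may take homogeneous in $\xi$.

(b) Write $q=\max|\omega_i|^{1/\deg\omega_i}$. A section $\omega$ of $\mathcal B_d$ is a weighted homogeneous polynomial in the $\omega_i$ with holomorphic coefficients. So $|\omega|\lesssim q^d$, and the choice of generators does not matter.

On a uniformization $(V,o)$, the function $q$ is continuous and homogeneous of degree one on the fibres. Let $v\ne0$ lie in the fibre at $o$. Choose a constant linear form that vanishes nowhere on $\Gamma v$. The product of its translates lies in $\mathcal A_x=\mathcal B_x$ and is nonzero at $v$. So $q(v)>0$.

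Compactness of the unit sphere shows that $q$ is regular near $o$. The same applies at every other point of $V$, using its stabilizer. In particular, the generators have no common nonzero zero over $X^\circ$, so $q$ is a gauge. ∎

Let $Z_d$ be the closure in $X$ of $\{x\in U:|\Gamma_x|\ge d\}$. Then $X=Z_1\supset Z_2\supset\cdots$. By Lemma 5.1, every point has a neighbourhood that misses $Z_d$ for large $d$.

**Lemma 5.3.** *The sets $X\setminus U$ and $Z_d$ are analytic.*

*Proof.* The claim is local, so we may assume $|\Gamma_x|\le N$ on $U$. By Lemma 5.2, the subalgebras generated by $\mathcal A_1^\pm,\dots,\mathcal A_N^\pm$ define gauges $q$ and $\tau$ that are regular on uniformizations. Let $b:X_2\to X$ be given by Proposition 4.2.

Let $U'$ be the set of points $x$ such that $b$ is an isomorphism over a neighbourhood of $x$ and the germs of charts over $x$ are smooth. By 4.2(b), the singular loci of the charts define an analytic subset of $X_2$. Since $b$ is a modification of a normal space, $X\setminus U'$ is analytic.

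By 4.2(c), $U\subset U'$. Conversely, let $x\in U'$. By 4.2(b) and (c), a chart over $x$ is locally the standard cover over $X^*$. So it has the required ramification along every divisor, and its germ is a uniformization. Hence $U=U'$.

In a chart, the points whose stabilizer has order $\ge d$ form a finite union of fixed loci. These sets define an analytic subset of $X_2$, whose image $Z'_d\subset X$ is analytic. Then $Z_d=\overline{Z_d'\cap U}$ is the union of the irreducible components of $Z_d'$ that meet $U$. ∎

## 6. Canonical gauges

The gauges in the last proof depend on $N$. To remove this choice, we add generators of degree $d$ only along $Z_d$.

For a coherent sheaf $\mathcal F$ and an analytic set $Z$, let $\mathcal H^0_Z(\mathcal F)$ be the subsheaf of sections supported in $Z$. It is coherent, and its stalks consist of the elements killed by a power of the ideal of $Z$. So it commutes with flat pull-back.

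Put $\mathcal B_0=\mathcal O_X$. For $d\ge1$, define coherent subsheaves $\mathcal C_d\subset\mathcal B_d\subset\mathcal A_d$ inductively by
$$\mathcal C_d=\sum_{0<i<d}\mathcal B_i\mathcal B_{d-i},\qquad \mathcal B_d/\mathcal C_d=\mathcal H^0_{Z_d}(\mathcal A_d/\mathcal C_d).$$
Then $\mathcal B=\bigoplus\mathcal B_d$ is a subalgebra, $\mathcal B_1=\mathcal A_1$, and
$$\mathcal H^0_{Z_d}(\mathcal A_d/\mathcal B_d)=0.\tag{6.1}$$

Over $X\setminus Z_{N+1}$, the algebra $\mathcal B$ is generated in degrees $\le N$. So it is locally finitely generated.

Also $\mathcal B=\mathcal A$ over $U$. Indeed, suppose this holds in degrees less than $d$. By Lemma 5.2(a), $(\mathcal A_d/\mathcal C_d)|_U$ is supported in $Z_d$. So $\mathcal B_d=\mathcal A_d$ over $U$.

Let $q$ and $\tau$ be the gauges that Lemma 5.2(b) attaches to $\mathcal B^+$ and $\mathcal B^-$. We call them the *canonical gauges*. They are regular on uniformizations, and they are compatible with open embeddings and isomorphisms of pairs. Off $Z_2$, the gauge $q$ has local presentations of degree 1.

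**Lemma 6.1.** *The orbifold locus of $(X\times\mathbb D,\Delta\times\mathbb D)$ is $U\times\mathbb D$, with the same local groups. Its canonical gauges are the product gauges of 4.2(e).*

*Proof.* The product of a uniformization with a disc is a uniformization. Conversely, let $\pi:V\to V/\Gamma$ be a uniformization at $(x,t_0)$. The field $\partial_t$ lifts holomorphically to the standard covers over $X^*\times\mathbb D$. By Hartogs' theorem it lifts to a $\Gamma$-invariant holomorphic field on $V$.

Since $\partial_t(t)=1$, the hypersurface $V_0=\{t=t_0\}\subset V$ is smooth. The flow identifies the germ of $V$ equivariantly with that of $V_0\times\mathbb D$. Functions from $X$ are constant along the flow, so $\pi=\pi_0\times\mathrm{id}$. Thus $\pi_0$ is a uniformization at $x$ with group $\Gamma$.

Use primes for objects on the product, and let $u$ be the projection to $X$. We have shown that $Z'_d=u^{-1}(Z_d)$. Moreover,
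$$\mathcal A'^{\,-}_d=u^*\mathcal A^-_d\cdot\partial_t^{\,d},\qquad \mathcal A'^{\,+}_d=\bigoplus_{i=0}^du^*\mathcal A^+_i\cdot dt^{\,d-i},$$
because in each case both sides are reflexive and agree over $X^*\times\mathbb D$. By flatness of $u$ and induction, $\mathcal B'^{\,-}_d=u^*\mathcal B_d^-\cdot\partial_t^{\,d}$. This gives the claim for $\tau$.

For $\mathcal A^+$, we drop the sign and prove by induction that
$$\mathcal B'_d=\bigoplus_{i=0}^du^*\mathcal B_i\cdot dt^{\,d-i}.\tag{6.2}$$
This is clear for $d\le1$. For $d\ge2$, the induction hypothesis gives
$$\mathcal C'_d=u^*\mathcal C_d\oplus\bigoplus_{i<d}u^*\mathcal B_i\cdot dt^{\,d-i},$$
and therefore
$$\mathcal A_d'/\mathcal C_d'\cong u^*(\mathcal A_d/\mathcal C_d)\oplus\bigoplus_{0<i<d}u^*(\mathcal A_i/\mathcal B_i).$$
For $i<d$ we have $Z_d\subset Z_i$. So by (6.1), only the first summand has nonzero sections supported in $Z'_d$, and these form $u^*(\mathcal B_d/\mathcal C_d)$. This proves (6.2).

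Thus generators of $\mathcal B$, together with $dt$, generate $\mathcal B'$. This is the claim for $q$. ∎

## 7. Resolving the charts

**Proposition 7.1.** *If $\lfloor\Delta\rfloor=0$, there is an assignment $f:Y\to X$ that satisfies (a), (c) and (d) of Theorem 1.1 and has the following property. Each $y\in Y$ is the image of the origin in a neighbourhood $V/G$, with $V$ a ball and $G\subset\mathrm U(n)$ finite, such that:*

1. *the preimage of $E$ is $\{z_1\cdots z_r=0\}$ for some $r\ge0$, and each of $z_1,\dots,z_r$ is $G$-semi-invariant;*
2. *off $E$, the map $V\to Y$ has the ramification prescribed by $\Delta$;*
3. *$G$ is trivial if $f(y)\notin Z_2$.*

*Proof.* **Construction.** Apply Proposition 4.2 to the canonical gauges. The map $X_2\to X$ is an isomorphism over $U$, and the germs of charts over $U$ are the uniformizations.

For a chart $(S,G)$, let $A\subset S$ be the preimage of $X\setminus U$. It is thin by Lemma 5.3, and it contains $\operatorname{Sing}S$. Let $\widetilde S\to S$ be the resolution of 2.4. Then $\widetilde S/G\to S/G$ is a normal modification and an isomorphism over $U$.

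By 4.2(b), two germs of charts over one point are isomorphic over $X_2$. Such an isomorphism identifies the stabilizers, since these are the Galois groups of the germs. It also preserves $A$, so it lifts to the resolutions. Hence the modifications $\widetilde S/G$ glue to a modification $Y\to X_2$. Let $f:Y\to X$ be the composite.

Statement (a) and properties 1 and 2 follow from 2.4 and 2.3. Property 3 follows from 4.2(d).

**Functoriality.** Statement (d) is local on $X'$. So it suffices to treat open embeddings and the projection $X\times\mathbb D\to X$. These cases follow from Section 6, from 4.2(e), and from 2.4.

**Projectivity.** Fix a relatively compact open set $X_0\subset X$. Cover the preimage of $\overline{X_0}$ in $X_2$ by finitely many charts, each relatively compact in a larger chart. Let $S$ be their disjoint union. Then $\widetilde S\to S$ is a finite sequence of blow-ups. Let $F_j$ be the total transform in $\widetilde S$ of the $j$-th centre. By 2.6, the divisor $-\sum c_jF_j$ is ample over $S$ for suitable integers $c_j>0$.

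Let $\psi:S'\to S''$ be an isomorphism over $X_2$ between open subsets of $S$. Consider the two surjective local isomorphisms $S\sqcup S'\to S$ that are the identity on $S$, and are the inclusion and $\psi$ respectively on $S'$. By surjectivity, no blow-up becomes empty under either pull-back. So functoriality shows that the lift of $\psi$ respects each $F_j$, with its index $j$.

Hence $-\sum c_jF_j$ is the pull-back of a $\mathbb Q$-divisor $H_3$ supported in $E$. Taking norms of local equations shows that $H_3$ is $\mathbb Q$-Cartier. It is ample over $X_2$ by 2.6.

Let $H_1$ and $H_2$ be the pull-backs to $Y$ of $-\operatorname{div}(\rho\tau)$ and $-\operatorname{div}(\rho\nu)$. By 4.2(c), they are supported in $E$. By Lemma 4.1 and 2.6, the divisor $H=a_1H_1+a_2H_2+H_3$ is $f$-ample over a neighbourhood of $\overline{X_0}$ for $a_1\gg a_2\gg0$.

Choose $m>0$ such that $mH$ is Cartier and $f$-generated over $X_0$. Sections of $\mathcal I=f_*\mathcal O_Y(mH)$ are holomorphic functions on $U$. They extend across $X\setminus U$, which has codimension at least 2. So $\mathcal I$ is a coherent ideal cosupported in $X\setminus U$, and $\mathcal I\mathcal O_Y=\mathcal O_Y(mH)$. The induced map from $Y$ to the blow-up of $\mathcal I$ is bimeromorphic, and it is finite because $H$ is $f$-ample. So it is the normalization. This proves (c). ∎

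## 8. Coefficient one, and the proof of the theorem

We reduce to Proposition 7.1 by replacing the multiplicity $\infty$ with $7$. The *mirror* of a unitary reflection is its fixed hyperplane, and its *axis* is the orthogonal line. The next lemma uses the classical minimality argument from proofs of Jordan's theorem.

**Lemma 8.1.** *In a finite subgroup of $\mathrm U(n)$, the axes of two reflections of order 7 are equal or orthogonal.*

*Proof.* Suppose not. Among unit vectors $a,b$ spanning distinct axes of reflections of order 7, choose a pair with $c=|\langle a,b\rangle|$ maximal. Then $0<c<1$.

The group contains the reflection $\sigma$ with axis $\mathbb Ca$ and eigenvalue $\zeta=e^{2\pi i/7}$. The vector $\sigma b$ also spans such an axis, and $\langle\sigma b,b\rangle=1-c^2+\zeta c^2$. Hence
$$1-|\langle\sigma b,b\rangle|^2=|1-\zeta|^2c^2(1-c^2).$$
Since $0<|1-\zeta|<1$, we get $c<|\langle\sigma b,b\rangle|<1$. This contradicts maximality. ∎

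**Lemma 8.2.** *Let a finite group $G\subset\mathrm U(n)$ act on a ball $V$ and preserve $B=\{z_1\cdots z_k=0\}$. Let $N$ be generated by the reflections in $G$ whose mirrors are components of $B$. Then $N$ is normal in $G$, the space $V/N$ is smooth, and $B/N$ has normal crossings. The map $V/N\to V/G$ has ramification index 1 along $B/N$, and the same indices as $V\to V/G$ elsewhere.*

*Proof.* The generating set is stable under conjugation. The group $N$ is a diagonal group $\mu_{a_1}\times\dots\times\mu_{a_k}$, where $a_i$ is the ramification index of $V\to V/G$ along $\{z_i=0\}$. So $z_1^{a_1},\dots,z_k^{a_k},z_{k+1},\dots,z_n$ are coordinates on $V/N$, and $N$ acts freely off $B$. All claims follow. ∎

*Proof of Theorem 1.1.* Put $D=\lfloor\Delta\rfloor$ and $\Delta^\flat=\Delta-\frac17D$. We first show that $(X,\Delta)$ and $(X,\Delta^\flat)$ have the same orbifold points.

In a unitary uniformization of $(X,\Delta^\flat)$, the divisors over $D$ are mirrors of reflections of order 7. By Lemma 8.1, we may take them to be coordinate hyperplanes. Lemma 8.2 then gives a uniformization of $(X,\Delta)$.

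Conversely, linearize a uniformization of $(X,\Delta)$ as in 2.3, so that the preimage of $D$ is $\{z_1\cdots z_k=0\}$. The group acts monomially on $z_1,\dots,z_k$ and linearly on the other coordinates. So each of its elements lifts to the cover $z_i=w_i^7$, $i\le k$. The composite cover is therefore Galois, and it uniformizes $(X,\Delta^\flat)$.

By Lemma 5.3, $X\setminus U$ is analytic. It lies in $X\setminus X^*$, so its codimension is at least 2. Let $f:Y\to X$ be the modification that Proposition 7.1 assigns to $(X,\Delta^\flat)$. Passing to $\Delta^\flat$ commutes with smooth pull-back, so (a), (c) and (d) hold.

For (b), take a neighbourhood $V/G$ of $y\in Y$ as in Proposition 7.1. The divisors over $f_*^{-1}D$ are mirrors of reflections of order 7. Each such reflection fixes a point with $z_1\cdots z_r\ne0$, so it fixes the semi-invariants $z_1,\dots,z_r$. Its axis therefore lies in $\{z_1=\dots=z_r=0\}$.

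By Lemma 8.1, after a unitary change of $z_{r+1},\dots,z_n$, the preimage of $E+f_*^{-1}D$ is a union $B$ of coordinate hyperplanes. By Lemma 8.2, $(V/N,G/N)$ uniformizes $(Y,f_*^{-1}\Delta+E)$ at $y$. This proves (b).

For (e), the group $\Gamma_y=G/N$ preserves each branch of the preimage of $E$. Linearize it so that these branches are $\{u_i=0\}$ for $i\le r$. The action on $u_1,\dots,u_r$ gives a homomorphism $\Gamma_y\to(\mathbb C^*)^r$. Its kernel is the stabilizer of $(\varepsilon,\dots,\varepsilon,0,\dots,0)$, where the first $r$ entries equal a small $\varepsilon\ne0$. This point lies over some $x\in U$, and its stabilizer is $\Gamma_x$.

Finally, the set $Z_2$ for $\Delta^\flat$ is contained in $\operatorname{Supp}\Delta\cup\overline{U\cap\operatorname{Sing}X}$. So the smoothness claim follows from property 3 of Proposition 7.1. ∎

*Proof of Corollary 1.2.* (i) Apply the theorem to the normalization, with $\Delta=0$. The normalization map is finite, and it is an isomorphism over the smooth points and the quotient singularities.

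(ii) Automorphisms lift by (d). If a complex Lie group $H$ acts, apply (d) to the projection and to the action map $H\times X\to X$. This gives a holomorphic map $H\times Y\to Y$. It is an action because it is one over the dense set $U$.

(iii) By Nagata's theorem and normalization, embed $X$ in a complete normal variety, and take the closure of $\Delta$. By (c) and GAGA, the modification of this compact pair is the normalized blow-up of an algebraic ideal. By (d), it restricts to $f$. ∎
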